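\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tr}{tr}

\title{More ordinary lines in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $n$ points in $\R^3$, at most $0.93n$ of which are coplanar, span at least $n^2/17$ ordinary lines.
This strengthens a theorem of de Zeeuw, and in real space it improves the bound $n^2/40$ of Kroeker and Lund.
If up to $\alpha n$ points may be coplanar, with $\alpha\geq 0.932$, we show that the optimal constant is $(1-\alpha)(2\alpha-1)$.
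For large $n$ and $k\leq n/15$, we find the exact minimum for sets with at most $n-k$ coplanar points.
New constructions show that our constant is within a factor $2.32$ of the truth for every $\alpha$.
The proof combines Melchior's inequality with an inequality for the cubes of the sizes of the spanned planes.
\end{abstract}

\section{Introduction}

Write $t_r(P)$ for the number of lines that meet a finite point set $P$ in exactly $r\geq 2$ points.
The lines counted by $t_2(P)$ are called \emph{ordinary}.
The Sylvester--Gallai theorem says that $t_2(P)>0$ for every non-collinear $P\subset\R^2$, and for large sets the exact minimum was found by Green and Tao \cite[Theorem 2.2]{GT}.
Put
\[f(n)=\begin{cases} n/2 &\text{if $n$ is even},\\ 3\lfloor n/4\rfloor &\text{if $n$ is odd}.\end{cases}\]

\begin{theorem}[Green--Tao]\label{thm:GT}
For all sufficiently large $n$, every non-collinear set of $n$ points in $\R^2$ has at least $f(n)$ ordinary lines.
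\end{theorem}

Basit, Dvir, Saraf, and Wolf \cite{BDSW} asked whether the minimum becomes quadratic for sets in space that are not concentrated on a plane.
De Zeeuw \cite{DZ} showed that in $\R^3$ it does.

\begin{theorem}[De Zeeuw]\label{thm:DZ}
Let $0<\alpha<1$. There is a constant $c>0$ such that $t_2(P)\geq cn^2$ for all sets $P$ of $n$ points in $\R^3$ with at most $\alpha n$ coplanar.
\end{theorem}

Let $c(\alpha)$ be the largest such constant.
De Zeeuw posed the problem of determining it.
His proof gives $c(2/27)\geq 1/118098$, and he reported that a refinement gives $c(1/6)\geq 1/288$.
His best example, with $n^2/4$ ordinary lines, divides the points equally between two skew lines.
The strongest lower bound that we know of is a recent one of Kroeker and Lund \cite[Theorem 1.2]{KL}, which also settles the complex case of the question in \cite{BDSW}.

\begin{theorem}[Kroeker--Lund]\label{thm:KL}
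If $P$ is a set of $n$ points in $\C^3$ with at most $\alpha n$ coplanar, where $\alpha<1$, then
$t_2(P)\geq \min\{1/40,\,(1-\alpha)/2\}\, n^2$.
\end{theorem}

We improve on this in $\R^3$ for every $\alpha$, and we determine $c(\alpha)$ when $\alpha$ is at least
\[\alpha_*=\frac34\left(1+\frac1{\sqrt{17}}\right)=0.9319\ldots,\]
the larger solution of $(1-\alpha)(2\alpha-1)=1/17$.

\begin{theorem}\label{thm:main}
If $P$ is a set of $n$ points in $\R^3$ with at most $\alpha n$ coplanar, then
\[t_2(P)\geq\begin{cases} n^2/17 &\text{if } \alpha\leq\alpha_*,\\ (1-\alpha)(2\alpha-1)\,n^2 &\text{if } \alpha_*\leq\alpha<1.\end{cases}\]
In the second range the constant is optimal, that is, $c(\alpha)=(1-\alpha)(2\alpha-1)$.
\end{theorem}

In most of the second range we obtain the minimum itself, which gives a spatial counterpart of Theorem \ref{thm:GT}.
For fixed $k$, the following was known up to an additive error $O(k^2)$; see \cite[Section 4.2]{DZ}.

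\begin{theorem}\label{thm:exact}
There is an $n_0$ such that, for all $n\geq n_0$ and all integers $1\leq k\leq n/15$, the minimum of $t_2(P)$ over the sets $P$ of $n$ points in $\R^3$ with at most $n-k$ coplanar equals
\[k(n-2k+1)+f(n-k).\]
\end{theorem}

We also show that two skew lines are far from extremal, even in comparison with sets that have $o(n)$ points on each plane.

\begin{theorem}\label{thm:upper}
For $\alpha\geq 2/3$ we have $c(\alpha)\leq 1/9$. For every $\alpha>0$ we have
\[c(\alpha)\leq \frac{\zeta(4)}{2\zeta(3)}\left(\frac{9\sqrt3}{4\pi}-\frac{15}{16}\right)=0.1364\ldots.\]
\end{theorem}

Thus for $\alpha<\alpha_*$, where we do not determine $c(\alpha)$, our bounds differ by a factor less than $2.32$, and less than $2$ if $\alpha\geq 2/3$.

As in \cite{DZ}, which builds on an argument of Kelly \cite{K}, we find ordinary lines inside the planes spanned by $P$.
The new ingredient is an inequality for the sizes of these planes (Proposition \ref{prop:cubes}), which takes over the role played by Beck's theorem in \cite{DZ}.
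Section \ref{sec:plane} contains the planar estimate that goes with it, and Section \ref{sec:proof} proves the lower bounds.
The constructions are in Section \ref{sec:constructions}.
In Section \ref{sec:discussion} we comment on the remaining gap and on $\C^3$.

\section{An inequality in \texorpdfstring{$\R^2$}{the plane}}\label{sec:plane}

We use two classical results, due to Melchior \cite{M} and to Kelly and Moser \cite{KM}.

\begin{theorem}[Melchior]\label{thm:melchior}
Every finite non-collinear set $Q\subset\R^2$ satisfies
\[t_2(Q)\geq 3+\sum_{r\geq4}(r-3)t_r(Q).\]
\end{theorem}

\begin{theorem}[Kelly--Moser]\label{thm:KM}
Every finite non-collinear set $Q\subset\R^2$ satisfies $t_2(Q)\geq 3|Q|/7$.
\end{theorem}

The next lemma refines a standard count, which appears for instance in \cite{BDSW}.
It holds over both $\R$ and $\C$.

\begin{lemma}\label{lem:flat}
Let $H$ be a line or a plane, and let $Q$ be a set with $h$ points on $H$ and $q$ points off $H$.
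For a line $\ell$ put $j_\ell=|(Q\setminus H)\cap\ell|$.
Then the number of ordinary lines that join $Q\cap H$ to $Q\setminus H$ is at least
\[q(h-q+1)+\sum_{\ell:\,j_\ell\geq2}j_\ell(j_\ell-2).\]
\end{lemma}
\begin{proof}
Each of the $qh$ pairs in $(Q\setminus H)\times(Q\cap H)$ spans a line $\ell$, which is ordinary unless $j_\ell\geq2$.
A line with $j_\ell\geq 2$ meets $H$ at most once, so it contains at most $j_\ell$ of these pairs.
Summing over such lines, we have
\[\sum j_\ell=\sum j_\ell(j_\ell-1)-\sum j_\ell(j_\ell-2)=q(q-1)-\sum j_\ell(j_\ell-2),\]
and we subtract this from $qh$.
\end{proof}

Let $Q$ be a non-collinear set of $m$ points in a real plane, and let $K$ be the largest number of collinear points of $Q$.
We define the \emph{weight} of $Q$ by
\[W(Q)=\begin{cases} m^3&\text{if }K\leq 2m/3,\\[2pt] \frac{27}{4}K^2(m-K)&\text{if }K>2m/3.\end{cases}\]
Let $B(Q)$ be the number of ordered non-collinear triples in $Q$, and let $I(Q)=\sum_{r\geq 2}r\,t_r(Q)$ be the number of incidences between $Q$ and its spanned lines.
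Set
\[E(Q)=B(Q)+8(m-2)\,t_2(Q)+2\bigl(I(Q)-3m\bigr).\]
Each of these three terms will be easy to bound after summing over the planes spanned by a set in space.

\begin{proposition}\label{prop:planar}
Every finite non-collinear set $Q\subset\R^2$ satisfies $E(Q)\geq \frac{300}{343}W(Q)$.
\end{proposition}
\begin{proof}
We drop $Q$ from the notation and write $t=t_2$.
Note that $300/343<7/8$.
Fix a line $\ell_1$ with $K$ points of $Q$.

\bigskip{\bf Case 1: $K>2m/3$.}
Put $q=m-K\geq1$, so that $K\geq 2q+1\geq3$.
The triples with two points on $\ell_1$ give $B\geq 3K(K-1)q$, and Lemma \ref{lem:flat} gives $t\geq q(K-q+1)$.
A point of $Q$ on $\ell_1$ lies on at least two spanned lines, and a point off $\ell_1$ lies on at least $K$, so
\[I-3m\geq 2K+qK-3(K+q)=(q-1)(K-3)-3\geq -3q.\]
Moreover,
\[(m-2)(K-q+1)=K(K-1)-(q-1)(q-2)\geq K(K-1)-\tfrac14(K-3)^2.\]
Together these give
\[E\geq q\bigl(11K(K-1)-2(K-3)^2-6\bigr)=q(9K^2+K-24)\geq 6qK^2=\tfrac89W,\]
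which is enough.

\bigskip
From now on we assume $K\leq 2m/3$, so $W=m^3$.
Put
\[G=E-\tfrac78m^3,\qquad L=\sum_{r\geq4}r^2(r-3)t_r.\]
We will show that $G\geq0$ if $m\neq7$, and that $G\geq-1/8$ if $m=7$.
The latter means $E\geq300$, so this will prove the proposition.
From $B=m(m-1)(m-2)-\sum r(r-1)(r-2)t_r$ and the identity $r(r-1)(r-2)-2r=r^2(r-3)$ we get
\begin{equation}\label{eq:G}
G=\tfrac18m^3-3m^2-4m+(8m-12)t-L.
\end{equation}

\bigskip{\bf Case 2: $K^2\leq 8m-12$.}
By Theorem \ref{thm:melchior} we have $t\geq3$ and $L\leq K^2(t-3)$. Hence
\begin{equation}\label{eq:small}
G\geq \tfrac18g(m)+(8m-12-K^2)(t-3),\qquad g(m)=m^3-24m^2+160m-288.
\end{equation}
The polynomial $g$ is increasing for $m\geq12$, and its first values are as follows.
\[\begin{array}{c|ccccccccccccc}
m&3&4&5&6&7&8&9&10&11&12&13&14&15\\\hline
g(m)&3&32&37&24&-1&-32&-63&-88&-101&-96&-67&-8&87
\end{array}\]
This leaves only $8\leq m\leq14$.
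For these values we have $t\geq4$ by Theorem \ref{thm:KM}, and also $K^2\leq\lfloor 2m/3\rfloor^2\leq 8m-25$.
So \eqref{eq:small} gives $G\geq -101/8+13>0$.

\bigskip
In the last two cases $K^2>8m-12$, and in particular $K\geq4$.
Put $\tau=(m-K)(2K-m+1)$.
A line other than $\ell_1$ with $r$ points has at least $r-1$ points off $\ell_1$, so Lemma \ref{lem:flat} with $H=\ell_1$ gives $t\geq\tau$ and
\[\sum_{r\geq4}(r-1)(r-3)t_r\leq (K-1)(K-3)+t-\tau.\]
We write $r^2(r-3)=(r+1)(r-1)(r-3)+(r-3)$ and apply Theorem \ref{thm:melchior} to the sum of the last terms. This yields
\begin{equation}\label{eq:L}
L\leq (K+1)\bigl((K-1)(K-3)+t-\tau\bigr)+t-3.
\end{equation}

\bigskip{\bf Case 3: $K^2>8m-12$ and $K\leq m/2$.}
Here $m^2/4>8m-12$, so $m\geq31$.
With $y=3K-m$, inequality \eqref{eq:L} reads
\[L\leq \tfrac19m^3-\tfrac13m^2-m+\tfrac19(y^3-12my)+(K+2)t.\]
On the range $y\leq m/2$, the function $y^3-12my$ is largest at $y=-2\sqrt m$ or at $y=m/2$.
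Its values there are $16m^{3/2}$ and $m^3/8-6m^2$, and both are at most $m^3/8$ because $m\geq 31$.
Therefore $L\leq m^3/8-m^2/3+(m/2+2)t$.
By \eqref{eq:G} and Theorem \ref{thm:KM},
\[G\geq-\tfrac83m^2-4m+\left(\tfrac{15}2m-14\right)\cdot\tfrac37m=\tfrac{23}{42}m^2-10m>0.\]

\bigskip{\bf Case 4: $K^2>8m-12$ and $m/2<K\leq 2m/3$.}
Here $4m^2/9>8m-12$, so $m\geq17$.
Using \eqref{eq:L} and $t\geq\tau$, we get
\[(8m-12)t-L\geq(8m-13)t-(K+1)(t-\tau)-K^3\geq(8m-13)\tau-K^3\geq 7m\tau-K^3.\]
Put $z=2K-m\geq1$.
Then $\tau\geq m(z+1)/3$, and
$K^3-m^3/8=\frac z2(K^2+Km/2+m^2/4)\leq zm^2$.
Now \eqref{eq:G} gives
\[G\geq\tfrac73(z+1)m^2-zm^2-3m^2-4m\geq\tfrac23m^2-4m>0.\qedhere\]
\end{proof}

\section{Proof of the lower bounds}\label{sec:proof}

\subsection{The sizes of the spanned planes}

We first move the points close to \emph{radial isotropic position}, a normalization that goes back to Barthe \cite{Ba} and Forster \cite{F}.
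Dvir, Saraf, and Wigderson \cite{DSW} used it to study configurations with many linear dependencies.
De Borbon and Panov \cite{BP} used it for a short proof of Langer's inequality \cite{La} and its higher-dimensional version, and it is also the starting point of the proof of Theorem~\ref{thm:KL}.
In \cite{BP} and \cite{KL}, functions of pairs of points are summed line by line.
We will instead sum Gram determinants of triples plane by plane.

The following lemma is a known form of the normalization (compare \cite[Lemma 2.1]{KL}), and we include a short proof.
For $p\in\R^3$ we write $v_p=(p,1)\in\R^4$.

\begin{lemma}\label{lem:isotropic}
Let $P$ be a set of $n\geq4$ points in $\R^3$ with at most $n/2$ collinear and at most $3n/4$ coplanar.
Then there are matrices $A\in SL_4(\R)$ for which the unit vectors $u_p=Av_p/|Av_p|$ make $S=\sum_{p\in P}u_pu_p^T$ arbitrarily close to $\frac n4\mathrm{Id}$.
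\end{lemma}
\begin{proof}
The Rado--Horn theorem \cite{H,R} states that a finite family of vectors can be partitioned into $n$ linearly independent subfamilies if every subspace $V$ contains at most $n\dim V$ of its members.
Our assumptions say that this applies to the family made of four copies of each $v_p$.
That family has $4n$ members, so it splits into $n$ bases.
For each of these bases $\mathcal B$ and every $A\in SL_4(\R)$, Hadamard's inequality gives $\prod_{v\in\mathcal B}|Av|\geq|\det\mathcal B|>0$.
Hence $\Phi(A)=\sum_{p}\log|Av_p|^2$ is bounded below on $SL_4(\R)$.

Given $0<\varepsilon<1$, choose $A$ with $\Phi(A)\leq\inf\Phi+\varepsilon^2$.
If $X$ is a symmetric matrix with trace zero and norm at most one, then $e^{\varepsilon X}\in SL_4(\R)$, so
\[-\varepsilon^2\leq\Phi(e^{\varepsilon X}A)-\Phi(A)=\sum_p\log\bigl(u_p^Te^{2\varepsilon X}u_p\bigr)=2\varepsilon\tr(XS)+O(n\varepsilon^2),\]
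with an absolute implied constant.
Applying this to $X$ and $-X$ gives $\tr(XS)=O(n\varepsilon)$.
Since $S$ is symmetric with trace $n$, it follows that $S=\frac n4\mathrm{Id}+O(n\varepsilon)$.
\end{proof}

A plane is \emph{spanned} by $P$ if it contains three non-collinear points of $P$.
All sums over $\pi$ below run over the spanned planes, and we write $P_\pi=P\cap\pi$.

\begin{proposition}\label{prop:cubes}
Let $P$ be a set of $n\geq4$ points in $\R^3$ with at most $n/2$ collinear and at most $3n/4$ coplanar. Then
\[\sum_\pi W(P_\pi)\geq\frac{27}{16}n^3.\]
\end{proposition}
\begin{proof}
Take unit vectors $u_p$ as in Lemma \ref{lem:isotropic}.
For $Q\subset P$, let $e(Q)$ be the third elementary symmetric function of the eigenvalues of $S_Q=\sum_{p\in Q}u_pu_p^T$.
The Gram matrix $(\langle u_p,u_q\rangle)_{p,q\in Q}$ has the same nonzero eigenvalues as $S_Q$, so $e(Q)$ is the sum of its principal $3\times3$ minors.
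The minor of a collinear triple is zero, and every other triple lies in exactly one spanned plane. Thus
\begin{equation}\label{eq:additive}
e(P)=\sum_\pi e(P_\pi).
\end{equation}

Suppose that $P_\pi$ has $m$ points, and that its richest line has $K$ points.
The vectors $u_p$ with $p\in P_\pi$ span a three-dimensional space, and $e(P_\pi)$ is the determinant of $S_{P_\pi}$ restricted to that space.
Choose an orthonormal basis of the space such that the vectors of the $K$ collinear points lie in the span of the first two basis vectors.
In this basis the diagonal entries $\sigma_1,\sigma_2,\sigma_3\geq0$ of $S_{P_\pi}$ have sum $m$, and $\sigma_3\leq m-K$.
Hadamard's inequality for positive semidefinite matrices gives
\[e(P_\pi)\leq\sigma_1\sigma_2\sigma_3\leq\tfrac14\sigma_3(m-\sigma_3)^2.\]
The right-hand side increases for $0\leq\sigma_3\leq m/3$, and its maximum on $[0,m]$ is $m^3/27$.
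In both cases of the definition of the weight, we conclude that $e(P_\pi)\leq W(P_\pi)/27$.

By Lemma \ref{lem:isotropic} we can make $e(P)$ arbitrarily close to $4(n/4)^3=n^3/16$.
The weights do not depend on the vectors $u_p$, so the result follows from \eqref{eq:additive}.
\end{proof}

To see why this is useful, ignore collinear triples for a moment.
The numbers $m(m-1)(m-2)$, with $m=|P_\pi|$, then add up to about $n^3$, whereas the numbers $m^3$ add up to at least $27n^3/16$.
The excess has to come from planes with few points, and in such a plane a sizeable fraction of the pairs is ordinary.
Proposition \ref{prop:planar} makes this reasoning precise.

\subsection{No dominant plane}

\begin{proposition}\label{prop:few}
If $P$ is a set of $n\geq1$ points in $\R^3$ with at most $3n/4$ coplanar, then $t_2(P)>n^2/17$.
\end{proposition}
\begin{proof}
The assumption implies that $P$ is not coplanar, so $n\geq4$.

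Suppose first that some line $\ell$ contains more than $n/2$ points of $P$.
There are at least $n/4$ points $p\in P\setminus\ell$.
For each of them, the plane through $p$ and $\ell$ contains fewer than $n/4$ points of $P\setminus\ell$, so more than $n/4$ of the lines from $p$ to $P\cap\ell$ are ordinary.
This gives $t_2(P)>n^2/16$.

Otherwise Propositions \ref{prop:planar} and \ref{prop:cubes} give
\begin{equation}\label{eq:lower}
\sum_\pi E(P_\pi)\geq\frac{300}{343}\cdot\frac{27}{16}n^3=\frac{2025}{1372}n^3.
\end{equation}
We now bound the sums of the three terms of $E$ from above.
A non-collinear triple lies in one plane, so
\[\sum_\pi B(P_\pi)\leq n^3.\]
Counting pairs that consist of an ordinary line and a point of $P$ off that line, we get
\[\sum_\pi(|P_\pi|-2)\,t_2(P_\pi)=(n-2)\,t_2(P).\]

For the third term we sum Melchior's inequality over projections, a device also used in \cite{PS}.
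For $p\in P_\pi$, let $d_\pi(p)$ be the number of lines through $p$ spanned by $P_\pi$.
Projecting $P\setminus\{p\}$ from $p$ to a generic plane gives a non-collinear set.
Its spanned lines correspond to the spanned planes $\pi$ through $p$, and the line corresponding to $\pi$ has $d_\pi(p)$ points.
By Theorem \ref{thm:melchior} we have $\sum_{\pi\ni p}(d_\pi(p)-3)\leq-3$, and hence
\[\sum_\pi\bigl(I(P_\pi)-3|P_\pi|\bigr)=\sum_{p\in P}\sum_{\pi\ni p}\bigl(d_\pi(p)-3\bigr)\leq0.\]

Altogether $\sum_\pi E(P_\pi)\leq n^3+8n\,t_2(P)$.
Comparing with \eqref{eq:lower}, we obtain
\[t_2(P)\geq\frac18\left(\frac{2025}{1372}-1\right)n^2=\frac{653}{10976}n^2>\frac{n^2}{17}.\qedhere\]
\end{proof}

\subsection{A dominant plane}

It remains to consider sets with more than $3n/4$ points on one plane, and for these Lemma \ref{lem:flat} is enough.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
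Increasing $\alpha$ weakens the hypothesis, and the two bounds agree at $\alpha_*$.
So we may assume $\alpha\geq\alpha_*$, in which case $(1-\alpha)(2\alpha-1)\leq1/17$.
Let the richest plane contain $n-j$ points of $P$.
If $j\geq n/4$, we apply Proposition \ref{prop:few}.
Otherwise $(1-\alpha)n\leq j<n/4$.
Since $x(1-2x)$ is increasing on $[0,1/4]$, Lemma \ref{lem:flat} gives
\[t_2(P)\geq j(n-2j)\geq(1-\alpha)(2\alpha-1)n^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:exact}]
Write $F(j)=j(n-2j+1)+f(n-j)$.
Let the richest plane $\pi$ contain $n-j$ points of $P$, so $j\geq k$.
Because $k\leq n/15$, we have $F(k)\leq\frac{13}{225}n^2+n$, which is less than $n^2/17$ for large $n$.
By Proposition \ref{prop:few} we may therefore assume $j<n/4$.

The set $P_\pi$ is not collinear, since otherwise adding a point of $P\setminus\pi$ would give a richer plane.
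So there are at least $f(n-j)$ ordinary lines in $\pi$ by Theorem \ref{thm:GT}, and at least $j(n-2j+1)$ others by Lemma \ref{lem:flat}.
Thus $t_2(P)\geq F(j)$, and we are done if $j=k$.
If $j>k$, we use that $N/2\leq f(N)\leq3N/4$ for large $N$ to get
\[F(j)-F(k)\geq(j-k)(n+1-2j-2k)-\frac{j-k}2-\frac{n-k}4\geq\frac{11}{30}n-\frac n4>0.\qedhere\]
\end{proof}

\section{Constructions}\label{sec:constructions}

We work in real projective space.
Any finite set there can be moved into $\R^3$ by a projective transformation, which preserves all collinearities and coplanarities.

\subsection{Two conics and a line}\label{sec:conics}

We glue two of B\"or\"oczky's planar examples (see \cite[Section 2]{GT}) along their common line, and keep only part of the second one.
Let $m\geq4$ and $1\leq k\leq m$. For $i\in\Z/m\Z$ put
\[a_i=\left(\cos\tfrac{2\pi i}m,\sin\tfrac{2\pi i}m,0\right),\qquad b_i=a_i+(0,0,1),\]
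and let $d_i$ be the point at infinity in the direction $(-\sin\frac{\pi i}m,\cos\frac{\pi i}m,0)$.
For $i\neq j$, the lines $a_ia_j$ and $b_ib_j$ both pass through $d_{i+j}$.

Let $Q$ consist of all the points $a_i$ and $d_i$.
Its ordinary lines are the $m$ lines $a_id_{2i}$, so $t_2(Q)=f(|Q|)$.
Set
\[P=Q\cup\{b_0,\ldots,b_{k-1}\},\qquad n=|P|.\]
No line $b_ib_j$ is ordinary.
Of the $n-k$ lines that join a given $b_i\in P$ to $Q$, exactly $k-1$ contain a third point of $P$, namely the lines $b_ib_j$.
Therefore
\begin{equation}\label{eq:count}
t_2(P)=k(n-2k+1)+f(n-k).
\end{equation}
A plane through the line of the points $d_i$ contains at most $|Q|$ points of $P$, and any other plane contains at most five.
So at most $n-k$ points are coplanar.

To make $n-k$ odd, assume $2k-3<m$ and remove $d_0$ from $Q$.
There are $m-\gcd(m,2)$ indices $i$ with $2i\neq0$, and the ordinary lines of $Q$ are now the lines $a_id_{2i}$ and $a_ia_{-i}$ for these indices.
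Their number is $\frac32(m-\gcd(m,2))=f(2m-1)$.
For $0\leq i<j\leq k-1$ we have $0<i+j<m$, so the point $d_{i+j}$ is still present.
Hence \eqref{eq:count} holds again, and at most $n-k$ points are coplanar.

Taking $m=\lceil(n-k)/2\rceil$ completes the proof of Theorem \ref{thm:exact}.
Next, for $2/3\leq\alpha<1$, take the first version with $k=\lceil2m(1-\alpha)/\alpha\rceil\leq m$.
Then $n-k\leq\alpha n$, and $k/n\to1-\alpha$ as $m\to\infty$, so \eqref{eq:count} gives
\[c(\alpha)\leq(1-\alpha)(2\alpha-1).\]
This completes the proof of Theorem \ref{thm:main}.
It also gives $c(2/3)\leq1/9$, and since $c(\alpha)$ is non-increasing, the first part of Theorem \ref{thm:upper} follows.

For even $n-k$, the count \eqref{eq:count} equals $(k+\frac12)(n-k)-2\binom k2$.
This shows that the term $\binom k2$ in \cite[Corollary 4.2]{DZ} should be doubled.
The reason is that a line through two points off the plane can spoil two pairs.

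\subsection{Rational points of bounded height}

We prove the second part of Theorem \ref{thm:upper}.
Let $D$ be the closed unit ball in $\R^4$, and write $|\cdot|$ also for volume.
Let $P$ be the set of projective points represented by the primitive integer vectors in $RD$, where $R\to\infty$.
Primitive vectors have density $1/\zeta(4)$, and each point has two such representatives, so
\[n=(1+o(1))\frac{|D|R^4}{2\zeta(4)}.\]
On a three-dimensional subspace one coordinate is determined by the other three, so a plane contains at most $(2R+1)^3=O(n^{3/4})$ points of $P$.

Suppose that primitive vectors $x,y\in RD$ span an ordinary line.
Then $x+y$ and $x-y$ are not in $RD$, so $(x,y)\in R\Omega$, where
\[\Omega=\{(x,y)\in D\times D: |x+y|>1,\ |x-y|>1\}.\]
Moreover, $x$ and $y$ are linearly independent modulo every prime $p$.
Indeed, a dependency gives an integer vector $(ax+by)/p$ with $|a|,|b|\leq p/2$, where $a$ and $b$ are both nonzero because $x$ and $y$ are primitive.
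This vector lies in $RD$ and gives a third point on the line.

The proportion of pairs that are independent modulo $p$ is $(1-p^{-4})(1-p^{-3})$.
We impose this condition for the primes up to a fixed bound, count lattice points of $R\Omega$ in the permitted residue classes, and then let the bound grow.
Each ordinary line comes from eight pairs $(x,y)$, so
\begin{equation}\label{eq:rational}
t_2(P)\leq(1+o(1))\frac{|\Omega|R^8}{8\zeta(3)\zeta(4)}=(1+o(1))\frac{\zeta(4)}{2\zeta(3)}\cdot\frac{|\Omega|}{|D|^2}\,n^2.
\end{equation}

To compute $|\Omega|$, let $x$ and $y$ be independent and uniform in $D$, and let $\rho$ be the probability that $|x+y|\leq1$.
For fixed $y$, the set $D\cap(D-y)$ consists of two caps, which together make up a fraction $\frac{16}{3\pi}\int_0^{\arccos(|y|/2)}\sin^4\theta\,d\theta$ of $D$.
Averaging over $y$ gives
\[\rho=\frac{16}{3\pi}\int_0^{\pi/2}\min\{1,2\cos\theta\}^4\sin^4\theta\,d\theta=\frac8\pi\int_0^{\pi/3}\sin^4\theta\,d\theta=1-\frac{9\sqrt3}{8\pi}.\]
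The set where $|x+y|\leq1$ and $|x-y|\leq1$ lies in $D\times D$.
It is the image of $D\times D$ under $(u,v)\mapsto\frac12(u+v,u-v)$, so it has probability $1/16$.
By inclusion--exclusion,
\[\frac{|\Omega|}{|D|^2}=1-2\rho+\frac1{16}=\frac{9\sqrt3}{4\pi}-\frac{15}{16}.\]
Substituting this in \eqref{eq:rational} finishes the proof of Theorem \ref{thm:upper}.

\section{Discussion}\label{sec:discussion}

\subsection{The remaining gap}

We expect that the example in Section \ref{sec:conics} with two full conics is asymptotically extremal, but we have not been able to prove it.

\begin{conjecture}\label{conj:ninth}
Every set of $n$ points in $\R^3$ with at most $2n/3$ coplanar has at least $(1/9-o(1))n^2$ ordinary lines.
\end{conjecture}

By Lemma \ref{lem:flat}, this would show that the asymptotically optimal constant is $1/9$ for $2/3\leq\alpha\leq5/6$, and $(1-\alpha)(2\alpha-1)$ for $\alpha\geq5/6$.

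A proof will need more than an adjustment of the coefficients in $E$.
Proposition \ref{prop:planar} is an equality for the seven-point configuration with three ordinary lines.
It is nearly an equality for a triangle, where $E/W=8/9$, and for large B\"or\"oczky examples, where $E/W$ tends to $7/8$.
One would have to show that planes of these three kinds cannot account for most triples of a set in space.

\subsection{Complex space}

Our constant $1/17$ depends on Theorems \ref{thm:melchior} and \ref{thm:KM}, which fail over $\C$, and we do not improve the constant $1/40$ in $\C^3$.
The term $(1-\alpha)/2$ in Theorem \ref{thm:KL} can however be replaced by the optimal one.

\begin{corollary}
Let $3/4\leq\alpha<1$. If $P$ is a set of $n$ points in $\C^3$ with at most $\alpha n$ coplanar, then
\[t_2(P)\geq\min\{1/40,\,(1-\alpha)(2\alpha-1)\}\,n^2.\]
The constant is optimal for $\alpha\geq\frac34+\frac1{2\sqrt5}=0.9736\ldots$.
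\end{corollary}
\begin{proof}
If at most $3n/4$ points are coplanar, apply Theorem \ref{thm:KL}.
Otherwise apply Lemma \ref{lem:flat} as in the proof of Theorem \ref{thm:main}.
For $\alpha\geq\frac34+\frac1{2\sqrt5}$ the minimum equals $(1-\alpha)(2\alpha-1)$, and the examples of Section \ref{sec:conics}, viewed in $\C^3$, show that it cannot be increased.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba}
Franck Barthe,
\emph{On a reverse form of the Brascamp--Lieb inequality},
Inventiones Mathematicae {\bf 134}, 335--361, 1998.

\bibitem{BDSW}
Abdul Basit, Zeev Dvir, Shubhangi Saraf, and Charles Wolf,
\emph{On the number of ordinary lines determined by sets in complex space},
{\tt arXiv:1611.08740}, 2016.

\bibitem{BP}
Martin de Borbon and Dmitri Panov,
\emph{The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections},
{\tt arXiv:2601.15430}, 2026.

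\bibitem{DSW}
Zeev Dvir, Shubhangi Saraf, and Avi Wigderson,
\emph{Superquadratic lower bound for 3-query locally correctable codes over the reals},
Theory of Computing {\bf 13}, 2017.

\bibitem{F}
J\"urgen Forster,
\emph{A linear lower bound on the unbounded error probabilistic communication complexity},
Journal of Computer and System Sciences {\bf 65}, 612--625, 2002.

\bibitem{GT}
Ben Green and Terence Tao,
\emph{On sets defining few ordinary lines},
Discrete \& Computational Geometry {\bf 50}, 409--468, 2013.

\bibitem{H}
Alfred Horn,
\emph{A characterization of unions of linearly independent sets},
Journal of the London Mathematical Society {\bf 30}, 494--496, 1955.

\bibitem{K}
Leroy Kelly,
\emph{A resolution of the Sylvester--Gallai problem of J.-P. Serre},
Discrete \& Computational Geometry {\bf 1}, 101--104, 1986.

\bibitem{KM}
Leroy Kelly and William Moser,
\emph{On the number of ordinary lines determined by $n$ points},
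Canadian Journal of Mathematics {\bf 10}, 210--219, 1958.

\bibitem{KL}
Matthew Kroeker and Ben Lund,
\emph{Ordinary lines, point degrees, and matroid density},
{\tt arXiv:2610.21415}, 2026.

\bibitem{La}
Adrian Langer,
\emph{Logarithmic orbifold Euler numbers of surfaces with applications},
Proceedings of the London Mathematical Society {\bf 86}, 358--396, 2003.

\bibitem{M}
Eberhard Melchior,
\emph{\"Uber Vielseite der projektiven Ebene},
Deutsche Mathematik {\bf 5}, 461--475, 1940.

\bibitem{PS}
George Purdy and Justin Smith,
\emph{Lines, circles, planes and spheres},
Discrete \& Computational Geometry {\bf 44}, 860--882, 2010.

\bibitem{R}
Richard Rado,
\emph{A combinatorial theorem on vector spaces},
Journal of the London Mathematical Society {\bf 37}, 351--353, 1962.

\bibitem{DZ}
Frank de Zeeuw,
\emph{Ordinary lines in space},
{\tt arXiv:1803.09524}, 2018.

\end{thebibliography}
\end{document}
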